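\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

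\begin{document}

\title[Extended characters of linear and unitary groups]
{Extended characters of finite general linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be the transpose-inverse automorphism. We prove, for all $n$ and $q$, that Shintani descent identifies the character tables of $\GL(n,\F_q)\langle\tau\rangle$ and $\U(n,\F_{q^2})\langle\tau\rangle$ on their outer cosets, up to multiplying rows by $\pm1$ or $\pm\sqrt{-1}$. This establishes the correspondence conjectured by Gow and Vinroot, and we extend it to arbitrary products of graph and field automorphisms. We also determine both tables for every $q$, including even $q$, by means of a formula in quadratic Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $G_n=\GL(n,\F_q)$ and $U_n=\U(n,\F_{q^2})$, and let $\tau(g)={}^Tg^{-1}$. An irreducible character $\chi$ of either group has an \emph{extension} $\tilde\chi$ to the semidirect product with $\langle\tau\rangle$ exactly when $\chi$ is real-valued. A single set of multi-partitions $\blam$ indexes the real-valued characters $\chi_G^\blam$ of $G_n$ and $\chi_U^\blam$ of $U_n$, and Shintani descent gives a bijection $y\mapsto y'$ from the classes in $G_n\tau$ to those in $U_n\tau$. In the introduction to \cite{GV}, Gow and Vinroot conjectured that the character values of the two extended groups correspond. We prove that, for all $n$ and $q$,
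\begin{equation}\label{intro}
\tilde\chi_U^\blam(y')=\pm\sqrt{\ep(\chi_U^\blam)}\;\tilde\chi_G^\blam(y),
\end{equation}
where $\ep$ is the Frobenius--Schur indicator and the sign does not depend on $y$. We then compute these values.

In Section \ref{Pre}, we describe Shintani descent in terms of commuting pairs, so that each Frobenius map in a given lattice of automorphisms yields an orthonormal basis of one fixed space of functions. Section \ref{Char} recalls the characters of $G_n$ and $U_n$, and Section \ref{Trace} gives two trace identities, one for Weil representations and one for Lusztig induction. The main result is Theorem \ref{Main}, which says that all of these bases agree up to roots of unity. It gives \eqref{intro} as Theorem \ref{Duality}. It also reduces the values of extended characters on the coset of any product of graph and field automorphisms, up to one root of unity for each character, to the tables of Green and Ennola and to the coset of $\tau$.

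Section \ref{Values} treats the coset of $\tau$. Theorem \ref{Gauss} is an explicit formula, valid in every characteristic, which adds a row to the partition attached to the eigenvalue $1$. Together with Theorem \ref{Uniform}, it determines the character tables of $G_n\langle\tau\rangle$ and $U_n\langle\tau\rangle$. Finally, in Section \ref{Semi}, we evaluate all extended characters at the elements $y$ for which $-y^2$ is regular unipotent. For semisimple symplectic characters of $U_{2m}$ with $q$ odd, the value is $\pm\sqrt{-q}$. This was conjectured in \cite{GV}, and is the part of that conjecture left open in \cite{Vi}.

The earlier work on these questions is as follows. For cyclic groups of field automorphisms, Theorem \ref{Main} belongs to the lifting theory of Shintani \cite{Sh} and Kawanaka \cite{Ka}; our concern is with groups of automorphisms that contain $\tau$. Digne \cite{Di} studied Shintani descent on the coset of a graph automorphism, in particular for unipotent characters in the principal series. Feit \cite{Fe} computed the extensions of the cuspidal characters of $G_n$. Waldspurger \cite{Wa} identified the extensions of the quadratic-unipotent characters of $G_n$ with characteristic functions of character sheaves, and Shu \cite{Shu} used this to obtain the table of $G_n\langle\tau\rangle$. These last two papers take $q$ odd and impose further conditions on it. As far as we know, no table was available for general $n$ for $U_n\langle\tau\rangle$, or for $G_n\langle\tau\rangle$ with $q$ even. We do not use character sheaves or the results of \cite{Shu,Wa}.

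Several of our tools are adapted from other work. The fixed point counts in Lemma \ref{Induction} and Proposition \ref{Unip} follow the method of \cite{DM85,Lu}. Restriction of scalars is used for Shintani descent in \cite{Di}, and passage to highly divisible powers of Frobenius is standard in the theory of almost characters; see \cite{De}. The cohomological model of the unitary Weil representation is due to Imai and Tsushima \cite{IT}, and Shintani lifting of Weil representations of symplectic groups is treated in \cite{HW}. Theorem \ref{Gauss} is a twisted analogue of Bernstein's operator on Schur functions \cite[I.5, Example 29]{Mac}, and its proof was suggested by Knop's category of linear relations \cite{Kn}.

\section{Preliminaries}\label{Pre}

\subsection{The groups}
Let $\bG_n=\GL(n,\bar\F_p)$, let $F_p$ raise matrix entries to the $p$-th power, and let $\Gamma=\langle F_p\rangle\times\langle\tau\rangle\cong\Z\times\Z/2$. Define the \emph{degree} of $F_p^i\tau^j$ to be $i$. An element $F=F_p^i\tau^j$ of positive degree is a Frobenius map, and we put $q_F=p^i$, $\eta_F=(-1)^j$ and $e_F=\eta_Fq_F$. We call $F$ \emph{split} if $\eta_F=1$ and \emph{unitary} otherwise. If $F$ is split and $q_F=q$, then $G_n=\bG_n^F$ and $U_n=\bG_n^{F\tau}$.

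\subsection{Characters on a coset}
Let a cyclic group $\langle\gamma\rangle$ act on a finite group $H$. Each $\gamma$-stable $\chi\in\Irr(H)$ has an extension $\tilde\chi$ to $H\rtimes\langle\gamma\rangle$, which we always take to have finite image. On $H\gamma$ it is unique up to a root of unity, and these extensions form an orthonormal basis of the $H$-invariant functions on $H\gamma$. For a finite dimensional module $M$ of $H\rtimes\langle\gamma\rangle$, we have
\begin{equation}\label{expand}
\Tr(h\gamma,M)=\sum_\chi a_\chi\tilde\chi(h\gamma),
\end{equation}
where $a_\chi$ is the trace of an invertible operator on the multiplicity space of $\chi$. So $a_\chi=0$ if $\chi$ does not occur in $M$, and $a_\chi\ne0$ if it occurs exactly once. We write $f\sim f'$ when two functions differ by a nonzero scalar factor.

\subsection{Commuting pairs}\label{Pairs}
Let an oriented lattice $A\cong\Z^2$ act on a connected reductive group $\bG$, viewed as an abstract group. We always assume that $A$ has a basis in which one vector acts as a Frobenius map and the other as an algebraic automorphism of finite order. A \emph{Frobenius vector} is a primitive element of $A$ which acts as a Frobenius map.

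Let $\cX(\bG,A)$ be the set of homomorphisms $x:A\to\bG\rtimes A$ with $x(a)\in\bG a$ for all $a$. Such an $x$ amounts to a commuting pair, its values on a basis. The group $\bG$ acts on $\cX(\bG,A)$ by conjugation, and we give class functions the inner product $\sum_x f(x)\overline{f'(x)}/|C_\bG(x)|$, summed over classes.

Let $v$ be a Frobenius vector and $(v,v')$ a positively oriented basis. By Lang's theorem, every class contains an $x$ with $x(v)=v$. Then $x(v')\in\bG^vv'$, and this element is unique up to $\bG^v$-conjugacy. For an $A$-stable $\chi\in\Irr(\bG^v)$, choose an extension to $\bG^v\rtimes(A/\Z v)$, and define
$$\Phi_v^\chi(x)=\tilde\chi(x(v')).$$
This does not depend on $v'$. For each $v$, the $\Phi_v^\chi$ form an orthonormal basis of the class functions on $\cX(\bG,A)$.

Reversing the orientation replaces these functions by their complex conjugates. We may also let $a$ act by conjugation by $x^0(a)$, for some fixed $x^0\in\cX(\bG,A)$. This changes neither the set of pairs nor the functions, once $\bG^{x^0(v)}$ is identified with $\bG^v$ by Lang's theorem. The construction is compatible with direct products.

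\begin{lemma}\label{Shapiro}
Let a sublattice $A_1\subset A$ of finite index act on $\bH$, and let $\bG=\prod_{A/A_1}\bH$ have the induced action of $A$. Let $v$ be a Frobenius vector, let $v_1$ be its least positive multiple in $A_1$, and let $d=[A:A_1+\Z v]$. Then the classes in $\cX(\bG,A)$ are in natural bijection with those in $\cX(\bH,A_1)$, and $\bG^v\cong(\bH^{v_1})^d$. If $\chi\in\Irr(\bH^{v_1})$ is $A_1$-stable, then $\Phi_v^{\chi^{\otimes d}}\sim\Phi_{v_1}^\chi$.
\end{lemma}
\begin{proof}
The bijection, given by restriction to $A_1$ and projection to the factor $\bH$, is Shapiro's lemma for non-abelian $H^1$. The group $\bG^v$ has one factor $\bH^{v_1}$ for each $v$-orbit on $A/A_1$, and $v'$ permutes these $d$ factors cyclically. So the trace of $x(v')$ on the tensor product is the trace of $x(v')^d$ on one factor. Choose $j$ with $v_1'=dv'+jv\in A_1$. Then $\det(v_1,v_1')=[A:A_1]$, so $(v_1,v_1')$ is a positively oriented basis of $A_1$. Since $x(v')^d$ and $x(v_1')$ agree modulo $x(v)$, the result follows.
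\end{proof}

\subsection{Traces on cohomology}\label{Coh}
We write $H_c^i$ for $\ell$-adic cohomology with compact support, and identify $\bar{\mathbb Q}_\ell$ with $\C$. Groups act on it by inverse pull-back. Thus a Frobenius map $y$ of a variety $Y$ has $\sum_i(-1)^i\Tr(y^{-1},H^i_c(Y))$ fixed points.

An \emph{exponential sum} in $m$ will mean a finite sum $\sum_jc_j\alpha_j^m$ with all $\alpha_j\neq0$. Products and complex conjugates of exponential sums are exponential sums. By the Vandermonde determinant, one which vanishes at all positive multiples of some integer also vanishes at $m=0$.

\section{The characters of finite general linear and unitary groups}\label{Char}

\subsection{Multi-partitions}\label{Labels}
For $d$ prime to $p$, let $Z_d\subset\bG_1$ be the group of $d$-th roots of unity. Let $\cL$ be the direct limit of the groups $\Irr(Z_d)$, taken along the duals of the power maps $Z_{d'}\to Z_d$, $t\mapsto t^{d'/d}$. The group $\Gamma$ acts on $\cL$ by $\gamma\xi=\xi\circ\gamma^{-1}$. An element $\xi$ of order $d$ is fixed by a Frobenius map $F$ exactly when $d$ divides $e_F-1$, and it then defines the character
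$$\xi_F(t)=\xi\big(t^{(e_F-1)/d}\big)$$
of $\bG_1^F$. The elements fixed by $\tau$ are $\one$ and, for odd $p$, the element $\sigma$ of order $2$. These are fixed by all of $\Gamma$.

A \emph{multi-partition of size $n$} is a function $\blam$ from $\cL$ to partitions such that the numbers $n_\xi=|\blam(\xi)|$ have sum $n$. Both $\Gamma$ and $\cL$ act on multi-partitions, the latter by translation. Let $r(\blam)$ be the length of the first row of $\blam(\one)$, and let $\blam^-$ be obtained by deleting that row.

Given $\blam$, let $\bL=\prod_\xi\bG_{n_\xi}$ be the block diagonal subgroup of $\bG_n$. If $\gamma\in\Gamma$ fixes $\blam$, let $\pi_\gamma$ be the permutation matrix which carries the block of $\xi$ identically to the block of $\gamma\xi$. Then $\gamma\mapsto\pi_\gamma\gamma$ is a homomorphism from the stabilizer of $\blam$ to $\bG_n\rtimes\Gamma$.

If the Frobenius map $F$ fixes $\blam$, then $\bL^{\pi_FF}$ is the product of the groups $\bG_{n_\xi}^{F^d}$, where $\xi$ runs over representatives of the $F$-orbits and $d$ is the length of the orbit. Let $\vartheta_F^\blam$ be the character whose component at $\xi$ is $\xi_{F^d}\circ\det$ times the unipotent character indexed by $\blam(\xi)$. We index the trivial character by a single row, so our partitions are conjugate to those of \cite{TV,Vi}. Write $\odot$ for Lusztig induction from $\bG_i\times\bG_j$ to $\bG_{i+j}$, and $1_j$ for the trivial character of $\bG_j^F$. The following is due to Green, and to Lusztig and Srinivasan; see \cite[Chapter IV]{Mac} and \cite{LS,TV}.

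\begin{thm}\label{Green}
The characters $\chi_F^\blam=\pm R_\bL^{\bG_n}(\vartheta_F^\blam)$, for $F$-stable $\blam$ of size $n$, are the distinct irreducible characters of $\bG_n^F$. The semisimple element indexing the Lusztig series of $\vartheta_F^\blam$ has centralizer dual to $\bL$. Moreover:
\begin{enumerate}
\item $\chi_F^\blam\circ\gamma^{-1}=\chi_F^{\gamma\blam}$ for $\gamma\in\Gamma$, and $\chi_F^\blam\circ\tau=\overline{\chi_F^\blam}$.
\item $(\xi_F\circ\det)\chi_F^\blam=\chi_F^{\xi\blam}$ when $F$ fixes $\xi$.
\item $\chi_F^\bnu\odot1_j=\sum\pm\chi_F^\blam$, summed over the $\blam$ obtained by adding a horizontal strip of size $j$ to $\bnu(\one)$.
\end{enumerate}
\end{thm}

\subsection{Weil characters}
Define a class function on $\bG_N^F$ by
$$\Omega_F(g)=\eta_F^N\,e_F^{\dim\ker(g-1)}.$$
We restrict it to $\bG_n^F\times\bG_m^F$ through $(g,h)\mapsto g\otimes h$, with $N=nm$. The next lemma is a known feature of the theta correspondence; compare \cite{AMR,GLT,Sr}. We give a proof which covers every $q$.

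\begin{lemma}\label{Triangular}
Let $m\le n$, and let $\bnu$ and $\bmu$ be $F$-stable of sizes $n$ and $m$. The coefficient of $\chi_F^\bnu\otimes\chi_F^\bmu$ in $\Omega_F$ is $0$ if $r(\bnu)<n-m$. If $r(\bnu)=n-m$, it is $\pm1$ when $\bmu=\bnu^-$ and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $g^\alpha_{\nu\kappa}(t)$ be the Hall polynomials, and let $a_\nu(t)$ be the order of the automorphism group of a module of type $\nu$ over a discrete valuation ring whose residue field has $t$ elements. Counting homomorphisms between modules of types $\alpha$ and $\beta$ by the type of the image gives the polynomial identity
$$t^{\sum_i\alpha_i'\beta_i'}=\sum_\nu a_\nu(t)\Big(\sum_\kappa g^\alpha_{\nu\kappa}(t)\Big)\Big(\sum_\kappa g^\beta_{\nu\kappa}(t)\Big).$$
For each $F$-orbit $f$ of eigenvalues, put $t=e_F^{|f|}$, and take for $\alpha$ and $\beta$ the Jordan types of $g$ and $\tau(h)$ at $f$. Multiply these identities over $f$. The left side becomes $e_F^{\dim\ker(g\otimes h-1)}$.

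On the right, the products of Hall polynomials are the structure constants of $\odot$ on characteristic functions of classes. The product of the $a_\nu$ is $\eta_F^j$ times the order of a centralizer in $\bG_j^F$. (See \cite[Chapter IV]{Mac} for split $F$ and \cite{TV} for unitary $F$.) Column orthogonality and Theorem \ref{Green}(1) therefore give
$$e_F^{\dim\ker(g\otimes h-1)}=\sum_{j\le m}\eta_F^j\sum_{\rho\in\Irr(\bG_j^F)}(\rho\odot1_{n-j})(g)\,(\rho\odot1_{m-j})(h).$$
By Theorem \ref{Green}(3), the term of index $j$ involves only $\bnu$ with $r(\bnu)\ge n-j$. If $r(\bnu)=n-m$, then only $j=m$ contributes. The strip then has a box in every column of $\bnu(\one)$, so $\rho$ is indexed by $\bnu^-$.
\end{proof}

\section{Two trace identities}\label{Trace}

In this section $(v_2,v_1)$ is a positively oriented basis of $A$ consisting of Frobenius vectors. We write $F_i$ for the action of $v_i$, and $x_i=x(v_i)$. The functions $\Phi_{v_2}$ are then values of extended characters at $x_1$, and the functions $\Phi_{v_1}$ are values of extended characters at $x_2^{-1}$.

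\subsection{Weil representations}\label{Weil}
Let $V$ and $V^*$ be two copies of $\bar\F_p^N$, paired by the dot product $\langle\,,\rangle$. The group $\bG_N\rtimes\Gamma$ acts on the disjoint union of $V$ and $V^*$ as follows. A matrix $g$ acts as $g$ on $V$ and as ${}^Tg^{-1}$ on $V^*$, the map $F_p$ acts on coordinates, and $\tau$ exchanges the two copies. An element of degree $i$ raises the pairing to the power $p^i$. Fix a nontrivial character $\psi$ of $\F_p$, and let $\psi_q=\psi\circ\Tr_{\F_q/\F_p}$.

\begin{lemma}\label{WeilLemma}
Let $F_1,F_2\in\Gamma$, with $F_2$ split. There are representations $\omega_1$ of $\bG_N^{F_1}\rtimes\Z v_2$ and $\omega_2$ of $\bG_N^{F_2}\rtimes\Z v_1$, whose restrictions to $\bG_N^{F_i}$ have characters $\Omega_{F_i}$, such that
$$\Tr\omega_1(x_2^{-1})\sim\Tr\omega_2(x_1)$$
as class functions on $\cX(\bG_N,A)$.
\end{lemma}
\begin{proof}
If $F_1$ is split, let $\omega_i$ be the permutation representation on $V^{F_i}$. Both traces count the common fixed points of $x_1$ and $x_2$ in $V$.

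Now let $F_1$ be unitary, and put $q_i=q_{F_i}$. Let $\bG_N^{F_2}$ permute the basis vectors $[w]$ of $\C[V^{F_2}]$, and for $y\in\bG_N^{F_2}F_1$ define
\begin{equation}\label{Fourier}
\omega_2(y)[w]=q_2^{-N/2}\sum_{w'\in V^{F_2}}\psi_{q_2}(\langle w',yw\rangle)[w'].
\end{equation}
These operators are unitary, and $\omega_2(gyg')=\omega_2(g)\omega_2(y)\omega_2(g')$ for $g,g'\in\bG_N^{F_2}$. So they define a representation, and the trace of $\omega_2(x_1)$ is $q_2^{-N/2}$ times the conjugation invariant sum
\begin{equation}\label{sum}
\sum_{w\in V^{x_2}}\psi_{q_2}(\langle w,x_1w\rangle).
\end{equation}

Consider the Artin--Schreier sheaf on $V$ attached to $\psi$ and the function $\langle w,F_1w\rangle=\sum_iw_i^{q_1+1}$. The group $\bG_N^{F_1}$ and the split Frobenius maps act on its compactly supported cohomology. In one variable this cohomology lies in degree $1$, so by the K\"unneth formula it lies in degree $N$. Let $\omega_1$ be this cohomology group. By the trace formula, $(-1)^N\Tr\omega_1(x_2^{-1})$ is the sum \eqref{sum}.

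It remains to find the character of $\omega_1$ at $g\in\bG_N^{F_1}$. Put $q=q_1$, and apply the last formula with $x_1=F_1$ and $x_2=gF_1^{2j}$, where $j>0$ is even. The space $V^{x_2}$ has dimension $jN$ over $\F_{q^2}$, and it carries the Hermitian form
$$H(w,w')=\Tr_{\F_{q^{2j}}/\F_{q^2}}\langle w+F_1^2w,F_1w'\rangle.$$
The sum \eqref{sum} equals $\sum_w\psi_q(H(w,w))$. The radical of $H$ consists of the $w$ with $F_1^2w=-w$ and $gw=w$, so it has dimension $k=\dim\ker(g-1)$. We diagonalize $H$ and use $\sum_{c\in\F_{q^2}}\psi_q(c^{q+1})=-q$, which gives
$$(-1)^N\Tr\omega_1\big((gF_1^{2j})^{-1}\big)=q^{2k}(-q)^{jN-k}=q^{jN}(-q)^k.$$
The two ends are exponential sums in $j$, so they agree at $j=0$.
\end{proof}

\subsection{Lusztig induction}
Let $\bG$ be connected reductive, and let $\bP=\bL\bU$ be a parabolic subgroup whose Levi complement $\bL$ is $F_1$-stable. Put $\bU'=F_1(\bU)$ and
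$$Y=\{g\bU\mid g^{-1}F_1(g)\in\bU\bU'\},$$
on which $(h,l)\in\bG^{F_1}\times\bL^{F_1}$ acts by $g\bU\mapsto hgl^{-1}\bU$. Call $\vartheta\in\Irr(\bL^{F_1})$ \emph{general} if the centralizer of its semisimple label in the dual group of $\bG$ lies in the dual of $\bL$. For general $\vartheta$, and $\ell$ prime to $|\bG^{F_1}|$, the module $H^i_c(Y)\otimes_{\bL^{F_1}}\vartheta$ vanishes in all degrees but one, where it is irreducible with character $\pm R_\bL^\bG(\vartheta)$ \cite[Section 11]{BR}.

\begin{lemma}\label{Induction}
Suppose that $\bL$ is $A$-stable and $\bP$ is $F_2$-stable. Let $\vartheta_i\in\Irr(\bL^{F_i})$ be general and $A$-stable, and let $\chi_i=\pm R_\bL^\bG(\vartheta_i)$. If $\Phi_{v_1}^{\vartheta_1}\sim\Phi_{v_2}^{\vartheta_2}$, then $\Phi_{v_1}^{\chi_1}\sim\Phi_{v_2}^{\chi_2}$.
\end{lemma}
\begin{proof}
For $x\in\cX(\bG,A)$ and $y\in\cX(\bL,A)$, let
$$K(x,y)=\#\{g\bU\mid g^{-1}x_2g\in\bU y_2,\ \ g^{-1}x_1g\in\bU y_1\bU\}.$$
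This is a class function in each variable. If $x_1=y_1=F_1$, then it counts the fixed points of $(x_2,y_2)$ on $Y$. Thus
\begin{equation}\label{K1}
K(x,y)=\sum_i(-1)^i\Tr\big((x_2,y_2)^{-1},H^i_c(Y)\big).
\end{equation}

If instead $x_2=y_2=F_2$, we count cosets in $(\bG/\bU)^{F_2}$. Let $F_1$ act on $\C[(\bG/\bU)^{F_2}]$ by sending $g\bU$ to the sum of the $h\bU$ with $h^{-1}F_1(g)\in\bU\bU'$. Since $\bU\cap\bU'$ is connected, this operator is a multiple of the composite of $F_1$ with the standard intertwining map $\C[(\bG/\bU')^{F_2}]\to\C[(\bG/\bU)^{F_2}]$, which is an isomorphism \cite{HL}. We obtain a representation of $(\bG^{F_2}\times\bL^{F_2})\rtimes\Z v_1$, and summing its diagonal entries gives
\begin{equation}\label{K2}
K(x,y)=\Tr\big((x_1,y_1),\C[(\bG/\bU)^{F_2}]\big).
\end{equation}

Now take the inner product in $y$ with $\overline{\Phi_{v_1}^{\vartheta_1}}\sim\overline{\Phi_{v_2}^{\vartheta_2}}$, and use \eqref{expand}. From \eqref{K1} we get a multiple of $\Phi_{v_1}^{\chi_1}$. From \eqref{K2} we get a nonzero multiple of $\Phi_{v_2}^{\chi_2}$, since the Harish-Chandra induction of $\vartheta_2$ is irreducible.
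\end{proof}

\section{Proof of the main theorem}\label{Proof}

Let $A$ act on every $\bG_n$ through a homomorphism $\phi:A\to\Gamma$ with infinite image. Choose a positively oriented basis, identifying $A$ with $\Z^2$, so that
\begin{equation}\label{coords}
\phi(1,0)=F_0\ \text{ has positive degree},\qquad \phi(0,1)\in\{1,\tau\}.
\end{equation}
The Frobenius vectors are the coprime pairs $(a,b)$ with $a>0$. For an $A$-stable $\blam$, let $\Phi_v^\blam$ be the function attached to $\chi^\blam_{\phi(v)}$. We call $\blam$ \emph{coherent} if $\Phi_u^\blam\sim\Phi_v^\blam$ for all Frobenius vectors $u$ and $v$.

Any two Frobenius vectors are joined by a chain of Frobenius vectors in which consecutive terms form a basis, as in the Farey construction. If consecutive terms $u,v$ are both unitary, we may insert the split vector $u+v$ between them. So, to prove coherence, it is enough to treat a basis $(v_2,v_1)$ as in Section \ref{Trace} with $F_2$ split. The orientation does not matter, by Section \ref{Pairs}.

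\begin{lemma}\label{Twist}
If $\xi\in\cL$ is fixed by $A$ and $\blam$ is coherent, then $\xi\blam$ is coherent.
\end{lemma}
\begin{proof}
By Theorem \ref{Green}(2), it suffices to compare the functions on $\cX(\bG_1,A)$ defined by $\xi_{F_1}$ and $\xi_{F_2}$. Let $e_i=e_{F_i}$, and let $d$ be the order of $\xi$. Every class contains a pair $(x_1,x_2)=(F_1,c^{e_2-1}F_2)$, and conjugation by $c$ takes it to $(c^{1-e_1}F_1,F_2)$. The two values $\xi_{F_1}(c^{e_2-1})^{-1}$ and $\xi_{F_2}(c^{1-e_1})$ are both equal to $\xi(c^{-(e_1-1)(e_2-1)/d})$.
\end{proof}

\begin{lemma}\label{Row}
Suppose that all $A$-stable multi-partitions of size less than $n$ are coherent. Then so is every $A$-stable $\blam$ of size $n$ with $r(\blam)>0$.
\end{lemma}
\begin{proof}
We use descending induction on $r(\blam)$. Let $m=n-r(\blam)$. Pull back the identity of Lemma \ref{WeilLemma} along the $\Gamma$-equivariant map $\bG_n\times\bG_m\to\bG_{nm}$, and take the inner product in the second variable with $\Phi_{v_1}^{\blam^-}\sim\Phi_{v_2}^{\blam^-}$. By Lemma \ref{Triangular} and \eqref{expand}, we get
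$$a\Phi_{v_1}^\blam+\sum_{r(\bnu)>r(\blam)}a_\bnu\Phi_{v_1}^\bnu=b\Phi_{v_2}^\blam+\sum_{r(\bnu)>r(\blam)}b_\bnu\Phi_{v_2}^\bnu,$$
with $ab\ne0$. The $\bnu$ which appear are coherent. So the two sums lie in a common subspace which is orthogonal to both $\Phi_{v_1}^\blam$ and $\Phi_{v_2}^\blam$. Hence $a\Phi_{v_1}^\blam=b\Phi_{v_2}^\blam$.
\end{proof}

\begin{lemma}\label{Free}
Suppose that, for every $\phi$, all stable multi-partitions of size less than $n$ are coherent. If $\blam$ is $A$-stable of size $n>0$, and its support contains no element fixed by $A$, then $\blam$ is coherent.
\end{lemma}
\begin{proof}
We first show that, for every Frobenius vector $(a,b)$ and all sufficiently divisible $M>0$,
\begin{equation}\label{step}
\Phi^\blam_{(a,b)}\sim\Phi^\blam_{(Ma,1+Mb)}.
\end{equation}
For this part, let $c\in A$ act on $\bG=\bG_n$ by $\pi_{\phi(c)}\phi(c)$, so that the subgroup $\bL$ of Section \ref{Labels} is $A$-stable. It is a product of groups induced from blocks $\bG_{n_\xi}$, and $n_\xi<n$. By the hypothesis and Lemma \ref{Shapiro}, the functions on $\cX(\bL,A)$ attached to the characters $\vartheta^\blam_{\phi(v)}$ are all proportional.

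Some parabolic subgroup $\bP$ with Levi complement $\bL$ is stable under $z=(0,1)$. This is clear if $\phi(z)=1$. If $\phi(z)=\tau$, then $\tau$ has no fixed point in the support of $\blam$. We order the support so that $\tau$ reverses it, and take $\bP$ to be block upper triangular.

Let $\hat A=\Z\times\frac1a\Z$, and let $\hat\bG=\bG^a$ have the induced action. Thus $(1,0)$ acts diagonally, and $\hat z=(0,1/a)$ acts by
$$(g_1,\dots,g_a)\mapsto(z(g_a),g_1,\dots,g_{a-1}).$$
The Frobenius vectors $\hat u=(1,b/a)$ and $\hat v=\hat z+M\hat u$ form a basis of $\hat A$. For sufficiently divisible $M$, the vector $M\hat u$ acts diagonally by a split element of $\Gamma$, so $\hat v$ stabilizes $\bP^a$. The least positive multiples of $\hat u$ and $\hat v$ in $A$ are $(a,b)$ and $(Ma,1+Mb)$.

Lemma \ref{Shapiro} identifies the fixed point groups and the functions $\Phi$ for $\hat\bG$ and $\bL^a$ with those for $\bG$ and $\bL$. This restriction of scalars preserves Deligne--Lusztig characters. It therefore preserves Lusztig series, and also Lusztig induction, since all class functions on these groups are uniform. Now Lemma \ref{Induction}, applied to $\hat\bG$, gives \eqref{step}.

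We return to the standard action, and regard $x(c)$ as an element of $\bG\rtimes\Gamma$. Let $M_0=2|\bG^{F_0}|$, take $M$ divisible by $M_0$, and put $(m,k)=(Ma,1+Mb)$. By \eqref{step} for the vector $(1,0)$, we may assume that $\Phi^\blam_{(m,1)}=c_0\Phi^\blam_{(1,0)}$ with $c_0\neq0$. It remains to show that $\Phi^\blam_{(m,k)}\sim\Phi^\blam_{(1,0)}$.

The element $x(0,1)$ is conjugate into $\bG^{F_0}\langle\tau\rangle$, so its order divides $M_0$. Hence $x(m,k)=x(m,1)$, and we may take this element to be $F_3=\phi(m,1)$. Let $\tilde\chi$ be an extension of $\chi_{F_3}^\blam$ to the finite group $\bG^{F_3}\rtimes(\phi(A)/\langle F_3\rangle)$, and let $y$ be the image of $x(1,0)$ in this group. The image of $x(0,1)$ is $y^{-m}$, so $y^{mM_0}=1$. Choose $m',k'$ with $mk'-km'=1$. For suitable choices of extensions,
$$\Phi^\blam_{(m,1)}(x)=\tilde\chi(y^{-1}),\qquad\Phi^\blam_{(m,k)}(x)=\tilde\chi(y^{-e}),$$
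where $e=mk'-m'=1+(k-1)m'$. The integer $e$ is prime to $m$, and $e\equiv1\pmod{M_0}$. Let $\iota$ be a field automorphism which raises $mM_0$-th roots of unity to the power $e$. Then $\Phi^\blam_{(m,k)}=\iota\circ\Phi^\blam_{(m,1)}$. We may take $\Phi^\blam_{(1,0)}$ to have values in the field of $M_0$-th roots of unity, which $\iota$ fixes. So $\Phi^\blam_{(m,k)}=\iota(c_0)\Phi^\blam_{(1,0)}$.
\end{proof}

\begin{thm}\label{Main}
Let $\phi:A\to\Gamma$ have infinite image, and let $\blam$ be $A$-stable. For any two Frobenius vectors $u$ and $v$, there is a root of unity $\zeta$ such that $\Phi_u^\blam=\zeta\,\Phi_v^\blam$.
\end{thm}
\begin{proof}
We prove coherence by induction on the size of $\blam$, for all $\phi$ at once. Size $0$ is trivial. If the support of $\blam$ contains an $A$-fixed element $\xi$, then $\xi^{-1}\blam$ is coherent by Lemma \ref{Row}, and $\blam$ is coherent by Lemma \ref{Twist}. Otherwise, Lemma \ref{Free} applies.

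So $\Phi_u^\blam=\zeta\Phi_v^\blam$, and $|\zeta|=1$ since both functions have norm $1$. The automorphism $\tau$ acts on $\cX(\bG_n,A)$. By Theorem \ref{Green}(1), if $\tilde\chi$ extends $\chi$, then so does $\overline{\tilde\chi\circ\tau}$. Therefore $\overline{\Phi_v^\blam\circ\tau}=\zeta_v\Phi_v^\blam$ for a root of unity $\zeta_v$, and likewise for $u$. It follows that $\bar\zeta\zeta_v=\zeta\zeta_u$, so $\zeta^2$ is a root of unity.
\end{proof}

Given a Frobenius map $F\in\Gamma$ and any $\gamma\in\Gamma$, we may choose $\phi$ to send a basis of $A$ to $(F,\gamma)$, and then change to the basis \eqref{coords}. Theorem \ref{Main} says that an extension of $\chi_F^\blam$ has the same values on $\bG_n^F\gamma$, up to a root of unity, as $\chi_{F_0}^\blam$ has on $\bG_n^{F_0}$ or as its extension has on $\bG_n^{F_0}\tau$. The second alternative occurs when $\tau\in\langle F,\gamma\rangle$.

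From now on $F$ is split and $q_F=q$. Call $\blam$ \emph{real} if it is fixed by $F$ and $\tau$, and then write $\chi_G^\blam=\chi_F^\blam$ and $\chi_U^\blam=\chi_{F\tau}^\blam$. Extensions are now taken to $G_n\langle\tau\rangle$ and $U_n\langle\tau\rangle$, so they are unique up to sign on the outer coset. For $y\in G_n\tau$, choose $h\in\bG_n$ with $h(Fy)h^{-1}=F\tau$, and put $y'=hyh^{-1}\in U_n\tau$.

\begin{thm}\label{Duality}
The map $y\mapsto y'$ induces a bijection from the classes in $G_n\tau$ to the classes in $U_n\tau$, which preserves the orders of centralizers. For every real $\blam$, there is a choice of square root such that
$$\tilde\chi_U^\blam(y')=\sqrt{\ep(\chi_U^\blam)}\;\tilde\chi_G^\blam(y)\quad\text{for all }y\in G_n\tau.$$
\end{thm}
\begin{proof}
Take $\phi(1,0)=F$ and $\phi(0,1)=\tau$. Then $y$ and $y'$ describe the same class in $\cX(\bG_n,A)$, relative to the Frobenius vectors $(1,0)$ and $(1,1)$. This gives the bijection, and Theorem \ref{Main} gives $\tilde\chi_U^\blam(y')=\zeta\tilde\chi_G^\blam(y)$.

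Every invertible matrix is congruent to its transpose \cite{Go}. So each element of $G_n\tau$ is conjugate to its inverse, and $\tilde\chi_G^\blam$ is real-valued. By \cite[Corollary 5.3]{TV}, $\tilde\chi_U^\blam$ is real-valued exactly when $\ep(\chi_U^\blam)=1$. Otherwise its complex conjugate is the other extension, so it is purely imaginary on $U_n\tau$. Thus $\zeta^2=\ep(\chi_U^\blam)$.
\end{proof}

\section{Values of extended characters}\label{Values}

By Theorem \ref{Duality}, we need only consider $G_n\tau$. We write $\tilde\chi^\blam$ for the real-valued function $\tilde\chi_G^\blam$ on this coset.

\subsection{Bilinear forms and Gauss sums}
A \emph{form} will mean a non-degenerate bilinear form on a finite dimensional $\F_q$-space, with no symmetry assumed. In the notation of Section \ref{Weil}, we identify $y\in G_n\tau$ with the form $(w,w')\mapsto\langle w,yw'\rangle$ on $\F_q^n$. Conjugacy then becomes isometry. For a form $B$ on a space $V$, put
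$$\cG(B)=q^{-\dim V/2}\sum_{w\in V}\psi_q(B(w,w)).$$
This is the trace of the operator \eqref{Fourier} for $(F_1,F_2)=(F\tau,F)$, and we denote that operator by $\omega(B)$.

Call a subspace $Q$ \emph{null} for a form $C$ if its left and right orthogonal spaces are equal and contain $Q$. In this case $C$ induces a form $C_Q$ on $Q^\perp/Q$, whose null subspaces correspond to the null subspaces of $C$ containing $Q$. Let $\mu(Q)$ be the M\"obius function of the interval $[0,Q]$ in the poset of null subspaces. If $C$ corresponds to $y$, this interval is just the lattice of $y^2$-stable subspaces of $Q$.

\begin{thm}\label{Gauss}
Let $\blam$ be real of size $n$, with $r(\blam)>0$, and put $m=n-r(\blam)$. Then, for every form $B$ of dimension $n$,
$$\tilde\chi^\blam(B)=\frac{\zeta}{|G_m|}\sum_{C\in G_m\tau}\tilde\chi^{\blam^-}(C)\sum_{Q\text{ null for }C}\mu(Q)\,\cG(B\otimes C_Q),$$
where $\zeta$ is a square root of $\chi_G^\blam(-1)/\chi_G^\blam(1)$ which does not depend on $B$.
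\end{thm}

The two square roots give the two extensions. For example, if $\blam(\one)=(1,1)$ and $n=2$, the formula says that the extended Steinberg character is, up to sign, one less than the number of isotropic lines of $B$.

To prove the theorem, fix $n$. Let $\cM_m$ be the space of class functions on $G_m\tau$, and let $\cM$ be the orthogonal sum of the $\cM_m$ for $m\le n$. Define $I:\cM\to\cM$ and $\Theta:\cM\to\cM_n$ by
$$(If)(C)=\sum_{Q\text{ null}}f(C_Q),\qquad(\Theta f)(B)=\sum_{m\le n}\frac1{|G_m|}\sum_{C\in G_m\tau}\cG(B\otimes C)f(C),$$
and let $D$ be the adjoint of $I$. Then $D-1$ lowers dimension, and M\"obius inversion gives $(I^{-1}f)(C)=\sum_Q\mu(Q)f(C_Q)$. So the right side of the formula in Theorem \ref{Gauss} is $\zeta\,\Theta D^{-1}\tilde\chi^{\blam^-}$. Call a real multi-partition $\bmu$ of size $m$ \emph{admissible} if $m+r(\bmu)\le n$, and let $\cM^{\rm ad}$ be the span of the corresponding $\tilde\chi^\bmu$.

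\begin{lemma}\label{Isometry}
The space $\cM^{\rm ad}$ is $D$-stable, and $\langle\Theta f,\Theta f'\rangle=\langle Df,Df'\rangle$ for all $f,f'\in\cM^{\rm ad}$.
\end{lemma}
\begin{proof}
A form of dimension $m$ acts by orthogonal complement on the flags $Q\subset Q'$ of dimensions $k$ and $m-k$. The fixed flags are the $Q\subset Q^\perp$ with $Q$ null. So, for $\bnu$ of size $m-2k$, the component of $I\tilde\chi^\bnu$ in $\cM_m$ is the trace of an extension of the Harish-Chandra induced module $1_k\odot\chi_G^\bnu\odot1_k$. By \eqref{expand} and Theorem \ref{Green}(3), it involves only $\bmu$ with $r(\bmu)\ge r(\bnu)$. This proves the first statement.

For the second, let $f=\tilde\chi^\bmu$ and $f'=\tilde\chi^{\bmu'}$ be admissible, of sizes $m$ and $m'$. Put $V=\F_q^n$, $W=\F_q^m$, $W'=\F_q^{m'}$ and $E=W\oplus W'$. For forms $C$ on $W$ and $C'$ on $W'$, give $E$ the form $C\oplus-C'$. Then $\langle\Theta f,\Theta f'\rangle$ is the average over $(C,C')$ of $f(C)f'(C')t(C,C')$, where
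$$t(C,C')=\frac1{|G_n|}\sum_{B\in G_n\tau}\cG\big(B\otimes(C\oplus-C')\big).$$
This is the trace of $\omega(B\otimes(C\oplus-C'))$, for any one $B$, on the space $\C[V\otimes E]^{G_n}$.

Let $\mathcal S$ be the vector space with basis the subspaces $K$ of $E$, and define
$$\rho:\mathcal S\to\C[V\otimes E]^{G_n},\qquad K\mapsto q^{-n\dim K/2}\sum_{w\in V\otimes K}[w].$$
This map commutes with $G_m\times G_{m'}$. By \eqref{Fourier}, it carries the permutation $K\mapsto{}^\perp K$, given by the left orthogonal space, to the operator $\omega(B\otimes(C\oplus-C'))$. The $G_n$-orbits on $V\otimes E=\mathrm{Hom}(V^*,E)$ are classified by their images, which are the subspaces of dimension at most $n$. By triangularity, $\rho$ is an isomorphism on the span of these subspaces. Hence $\ker\rho$ is isomorphic, as a $G_m\times G_{m'}$-module, to the span of the $K$ with $\dim K>n$.

We claim that $\chi_G^\bmu\otimes\chi_G^{\bmu'}$ does not occur in $\ker\rho$. Suppose it occurs in the permutation module on the orbit of $K$, and let $i=\dim(K\cap W)$. The stabilizer of $K$ contains all $g\in G_m$ with $(g-1)W\subset K\cap W$, so this subgroup fixes a nonzero vector in $\chi_G^\bmu$. Thus $\chi_G^\bmu$ occurs in $1_i\odot\chi$ for some $\chi$, and $i\le r(\bmu)\le n-m$. It follows that $\dim K\le i+m'\le n-m+m'$. By symmetry, $\dim K\le n-m'+m$, and so $\dim K\le n$. This proves the claim.

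By \eqref{expand}, we may therefore replace $t(C,C')$ by the trace on $\mathcal S$, which is the number of $K$ with $K={}^\perp K$. Such a $K$ is also its own right orthogonal space. So $Q=K\cap W$ and $Q'=K\cap W'$ are null, the projections of $K$ are $Q^\perp$ and $Q'^\perp$, and $K/(Q\oplus Q')$ is the graph of an isometry $C_Q\to C'_{Q'}$. Conversely, each such triple gives one $K$. By column orthogonality, the number of these isometries is $\sum_\bnu\tilde\chi^\bnu(C_Q)\tilde\chi^\bnu(C'_{Q'})$. So the trace on $\mathcal S$ is $\sum_\bnu(I\tilde\chi^\bnu)(C)\,(I\tilde\chi^\bnu)(C')$, and averaging it against $f(C)f'(C')$ gives $\langle Df,Df'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gauss}]
The multi-partition $\blam^-$ is admissible, so $\Theta D^{-1}\tilde\chi^{\blam^-}$ has norm $1$ by Lemma \ref{Isometry}. By Lemma \ref{Triangular}, $\Theta(\cM_j)$ is orthogonal to $\tilde\chi^\blam$ for $j<m$. Hence the coefficient $a$ of $\tilde\chi^\blam$ in $\Theta D^{-1}\tilde\chi^{\blam^-}$ is its coefficient in $\Theta\tilde\chi^{\blam^-}$.

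By the same lemma, $\chi_G^\blam\otimes\chi_G^{\blam^-}$ occurs exactly once in $\C[\F_q^n\otimes\F_q^m]$. On this constituent, $\omega(\tau)$ acts as $a$ times an involution. Since $\omega(\tau)^2$ is the map $[w]\mapsto[-w]$, we have $a^2=\chi_G^\blam(-1)/\chi_G^\blam(1)$. In particular $|a|=1$, so all of the other coefficients vanish.
\end{proof}

\subsection{The remaining characters}
For odd $q$, Theorem \ref{Green}(2) gives
\begin{equation}\label{quad}
\tilde\chi^{\sigma\blam}(g\tau)=\pm\sigma_F(\det g)\,\tilde\chi^\blam(g\tau).
\end{equation}
Theorem \ref{Gauss} and \eqref{quad} reduce us to the case in which neither $\one$ nor $\sigma$ lies in the support of $\blam$. Here we use the Deligne--Lusztig induction $R_{\bL z}^{\bG z}$ on a coset, due to Digne and Michel \cite{DM94}. It is defined by the cohomology of $Y$ when $z$ normalizes $\bL$ and $\bP$. The next proposition is close to results in \cite{Bo,DM94}, and we deduce it from Theorem \ref{Main}.

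Let $\bM=\prod_i\bG_{n_i}$, where $F$ and $\tau$ act on the index set by commuting permutations which preserve the $n_i$, with $\tau^2=1$. Let $F'$ permute the factors as $F$ does and apply $F$ to each. Let $z$ permute them as $\tau$ does and apply $g\mapsto J\tau(g)J$ to each, where $J$ is the antidiagonal permutation matrix. Both maps preserve the upper triangular Borel subgroup and the diagonal torus. Let $W$ be the Weyl group. For $w\in W^z$, let $R_w$ be the alternating trace of $\bM^{F'}z$ on the cohomology of the Deligne--Lusztig variety $X(w)$ of $F'$. For an $F'$-stable $E\in\Irr(W^z)$, fix a real-valued extension $\tilde E$, and put
$$R_E=\frac1{|W^z|}\sum_{w\in W^z}\tilde E(wF')R_w.$$
Let $m>0$ be such that $F^m$ fixes every index. The group $\bM^{F'^mz}$ has Weyl group $W^z$, and its principal series character $\rho_{E,m}$ is indexed by partitions which do not depend on $m$. Let $\chi_E$ be the unipotent character of $\bM^{F'}$ indexed by the same partitions.

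\begin{prop}\label{Unip}
We have $R_E=\pm\tilde\chi_E$.
\end{prop}
\begin{proof}
Let $y\in\bM^{F'}z$, and conjugate the commuting pair $(F',yF'^m)$ to a pair $(x_1,F'^mz)$. The fixed points of $yF'^m$ on $X(w)$ correspond to the $F'^mz$-stable Borel subgroups $\mathbf B$ for which $(\mathbf B,x_1\mathbf B)$ has relative position $w$. Their number is the trace of $T_wx_1$ on the permutation module of $\bM^{F'^mz}$ on its Borel subgroups, where $T_w$ is the Hecke operator. This trace is
$$\sum_Et_{E,w}(m)\,\tilde\rho_{E,m}(x_1),$$
where $t_{E,w}(m)$ is the value at $T_wF'$ of the extended Hecke algebra character. It is a real Laurent polynomial in $q^{m/2}$, with $t_{E,w}(0)=\tilde E(wF')$; see \cite[Chapter 3]{Lu} and \cite{GP}.

By Theorem \ref{Main} and Lemma \ref{Shapiro}, $\tilde\rho_{E,m}(x_1)=\zeta_{E,m}\tilde\chi_E(y^{-1})$ with $|\zeta_{E,m}|=1$. On the other hand, the trace formula writes the same number as $\sum_\chi a_{\chi,w}(m)\tilde\chi(y^{-1})$. Here $a_{\chi,w}$ is an exponential sum in $m$, and $a_{\chi,w}(0)=\langle R_w,\tilde\chi\rangle\in\Z$. Comparing, we see that $a_{\chi,w}(m)=0$ unless $\chi$ is some $\chi_E$, in which case
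$$a_{\chi,w}(m)\,t_{E,w'}(m)=a_{\chi,w'}(m)\,t_{E,w}(m),\qquad|a_{\chi,w}(m)|^2=t_{E,w}(m)^2$$
for all $w,w'\in W^z$. By Section \ref{Coh}, these relations also hold at $m=0$. So $R_w=\sum_Ec_E\tilde E(wF')\tilde\chi_E$, where each $c_E$ is real of absolute value $1$. The orthogonality of the $\tilde E$ gives the result.
\end{proof}

Now let $\blam$ be real, with neither $\one$ nor $\sigma$ in its support. Take $\bM=\bL$ and $F'=\pi_FF$, and regard $z$ as an involution in $\bL\pi_\tau\tau$. Lang's theorem identifies $\bG_n^{F'}z$ with $G_n\tau$. The group $W^z$ is a product of symmetric groups $S_{n_\xi}$, one for each pair $\{\xi,\xi^{-1}\}$, and we let $E$ be the character indexed by the partitions $\blam(\xi)$. Let $\theta$ be the linear character of $\bL^{F'}\langle z\rangle$ with components $\xi_{F^d}\circ\det$ and with $\theta(z)=1$. Let $\bT_w\subset\bL$ be a $z$-stable maximal torus of type $w$, obtained from the diagonal torus by conjugation in $\bL^z$. The following formula is contained in \cite{Shu} for the values of $q$ considered there.

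\begin{thm}\label{Uniform}
For every $q$, and $\blam$ as above,
$$\tilde\chi^\blam=\pm\frac1{|W^z|}\sum_{w\in W^z}\tilde E(wF')\,R_{\bT_wz}^{\bG_nz}(\theta).$$
\end{thm}
\begin{proof}
As in Lemma \ref{Free}, $z$ normalizes a parabolic subgroup with Levi complement $\bL$. The character $\chi_G^\blam$ is afforded by a single cohomology group $H^i_c(Y)\otimes\vartheta_F^\blam$, so $\tilde\chi^\blam=\pm R_{\bL z}^{\bG_nz}(\tilde\vartheta_F^\blam)$. By Proposition \ref{Unip}, $\tilde\vartheta_F^\blam=\pm\theta R_E$. Since $\theta$ is trivial on $[\bL,\bL]^{F'}$, we have $\theta R_w=R_{\bT_wz}^{\bL z}(\theta)$. The result follows from transitivity of induction \cite[Section 2]{DM94}.
\end{proof}

\noindent{\bf Remark. }The character formula \cite[Proposition 2.6]{DM94} evaluates $R_{\bT_wz}^{\bG_nz}(\theta)$ in terms of $\theta$ and the Green functions of centralizers of semisimple elements. For odd $q$, these are the known Green functions of connected classical groups; see \cite[Section 2.8]{GM}. For even $q$, they are the values on $2$-elements of the functions $R_w=\sum_E\tilde E(wF')R_E$, for groups $\bM$ as in Proposition \ref{Unip}. Each $\tilde\chi_E$ is given by Theorem \ref{Gauss} on a factor fixed by $z$. On the other factors, Lemma \ref{Shapiro} and Theorem \ref{Main} reduce it to the tables of Green and Ennola. The normalization is fixed by $R_E(z)$, which is a nonzero fake degree of $\bM^z$ by \cite[Th\'eor\`eme 4.13]{DM94}. So Theorems \ref{Duality}, \ref{Gauss} and \ref{Uniform} determine the tables of $G_n\langle\tau\rangle$ and $U_n\langle\tau\rangle$ for all $q$.

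\section{Semisimple symplectic characters}\label{Semi}

Let $q$ be odd and $n=2m$. A character is \emph{semisimple} if its degree is prime to $p$. For either group, this means that each $\blam(\xi)$ has at most one row. For real $\blam$, the central character of $\chi_G^\blam$ is $\sigma_F^{n_\sigma}$; see \cite[IV.6, Example 2]{Mac}. By \cite[Section 7]{Vi}, there are $q^m$ real semisimple $\blam$ with $n_\sigma$ even and $q^{m-1}$ with $n_\sigma$ odd, and for these $\blam$ we have $\ep(\chi_U^\blam)=(-1)^{n_\sigma}$.

\begin{thm}\label{Regular}
Let $y\in G_n\tau$ be such that $-y^2$ is regular unipotent, and let $\blam$ be real. Then
$$\big(\tilde\chi_G^\blam(y),\ \tilde\chi_U^\blam(y')\big)=
\begin{cases}
(\pm1,\ \pm1)&\text{if $\blam$ is semisimple and $n_\sigma$ is even,}\\
(\pm\sqrt q,\ \pm\sqrt{-q})&\text{if $\blam$ is semisimple and $n_\sigma$ is odd,}\\
(0,0)&\text{otherwise.}
\end{cases}$$
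\end{thm}
\begin{proof}
By Theorem \ref{Duality}, it suffices to treat $\tilde\chi=\tilde\chi_G^\blam$. Let $s=\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)\tau$, whose centralizer in $G_n$ is $\Sp(2m,\F_q)$. The semisimple part of $y$ has square $-1$, so it is an alternating form and is conjugate to $s$. Hence $y$ is conjugate to
$$y_t=s\,u_0\,e(t)$$
for some $t\in\F_q^\times$. Here $u_0\in\Sp(2m,\F_q)$ is block diagonal with a single unipotent Jordan block in the upper left corner, and $e(t)=1+tE_{m,m+1}$. In particular, $|C_{G_n}(y)|=2q^m$.

Let $H$ be the group of upper unitriangular matrices with zero superdiagonal. For $t\ne0$, all elements of $y_tH$ are conjugate. Indeed, by the Schur--Zassenhaus theorem, the semisimple part of such an element is $H$-conjugate to $s$. The unipotent part then lies in $u_0e(t)(H\cap\Sp(2m,\F_q))$. This coset has $q^{m^2-m}$ elements, and so it is a single class of the unitriangular subgroup of $\Sp(2m,\F_q)$.

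For $t\in\F_q$, let $f(t)$ be the trace of $y_t$ on the $H$-fixed vectors of a module affording $\tilde\chi$. Then $f(t)=\tilde\chi(y_t)$ for $t\ne0$. Conjugation by $\mathrm{diag}(cI_m,I_m)$ normalizes $H$ and takes $y_t$ to $cy_{ct}$. So, if $n_\sigma$ is odd, then $f(0)=0$ and $f(t)=\sigma_F(t)f(1)$ for $t\neq0$. Since $su_0$ commutes with $e(t)$ modulo $H$, the number $q^{-1}\sum_tf(t)\psi_q(t)$ is the trace of $su_0$ on a common eigenspace of the $e(t)$. It is therefore an algebraic integer. The quadratic Gauss sum has square $\pm q$, so $\tilde\chi(y)^2/q$ is an algebraic integer when $n_\sigma$ is odd.

A semisimple character takes the value $\pm1$ at a regular unipotent element \cite{GLL}. As in \cite{GV}, the congruence $\tilde\chi(y)^2\equiv\chi_G^\blam(y^2)\pmod2$ then shows that $\tilde\chi(y)\ne0$ for semisimple $\blam$. The real-valued semisimple characters with a given parity of $n_\sigma$ form a Galois stable set. So the product of the numbers $\tilde\chi(y)^2$ over the even set, and that of the numbers $\tilde\chi(y)^2/q$ over the odd set, are positive rational integers. Column orthogonality and the inequality of arithmetic and geometric means now give
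$$2q^m=\sum_{\blam\text{ real}}\tilde\chi_G^\blam(y)^2\ \ge\ q^m\cdot1+q^{m-1}\cdot q.$$
Equality holds, and this forces all of the stated values.
\end{proof}

Since $y'$ is conjugate to $y$ under $\bG_n$, the elements $y'$ in Theorem \ref{Regular} are exactly the elements of $U_n\tau$ for which $-y'^2$ is regular unipotent. The theorem therefore gives both the value $\pm\sqrt{-q}$ conjectured in \cite{GV} and the count, predicted in \cite{Vi}, of $q^{m-1}$ semisimple characters of $G_{2m}$ whose extensions take the value $\pm\sqrt q$.

\begin{thebibliography}{99}

\bibitem{AMR} A.-M. Aubert, J. Michel and R. Rouquier, Correspondance de Howe pour les groupes r\'eductifs sur les corps finis, \emph{Duke Math. J.} 83 (1996).

\bibitem{Bo} C. Bonnaf\'e, Produits en couronne de groupes lin\'eaires, \emph{J. Algebra} 211 (1999), 57--98.

\bibitem{BR} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, \emph{Publ. Math. IH\'ES} 97 (2003).

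\bibitem{De} T. Deshpande, Shintani descent for algebraic groups and almost characters of unipotent groups, arXiv:1504.06198.

\bibitem{Di} F. Digne, Descente de Shintani et restriction des scalaires, \emph{J. London Math. Soc.} 59 (1999).

\bibitem{DM85} F. Digne and J. Michel, Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani, \emph{M\'em. Soc. Math. France} 20 (1985).

\bibitem{DM94} F. Digne and J. Michel, Groupes r\'eductifs non connexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 345--406.

\bibitem{Fe} W. Feit, Extensions of cuspidal characters of $\GL_m(q)$, \emph{Publ. Math. Debrecen} 34 (1987).

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

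\bibitem{Go} R. Gow, The equivalence of an invertible matrix to its transpose, \emph{Linear and Multilinear Algebra} 8 (1980).

\bibitem{GV} R. Gow and C. R. Vinroot, Extending real-valued characters of finite general linear and unitary groups on elements related to regular unipotents, \emph{J. Group Theory} 11 (2008); arXiv:0704.2022.

\bibitem{GLL} J. A. Green, G. I. Lehrer and G. Lusztig, On the degrees of certain group characters, \emph{Quart. J. Math.} 27 (1976).

\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds, \emph{Forum Math. Pi} 8 (2020).

\bibitem{HW} G. Henniart and C.-H. Wang, Weil representations over finite fields and Shintani lift, \emph{J. Algebra} 388 (2013).

\bibitem{HL} R. B. Howlett and G. I. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, \emph{J. Algebra} 165 (1994).

\bibitem{IT} N. Imai and T. Tsushima, Geometric construction of Heisenberg--Weil representations for finite unitary groups and Howe correspondences, \emph{Eur. J. Math.} 9 (2023).

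\bibitem{Ka} N. Kawanaka, On the irreducible characters of the finite unitary groups, \emph{J. Math. Soc. Japan} 29 (1977).

\bibitem{Kn} F. Knop, Tensor envelopes of regular categories, \emph{Adv. Math.} 214 (2007).

\bibitem{Lu} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem{LS} G. Lusztig and B. Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977).

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Sh} T. Shintani, Two remarks on irreducible characters of finite general linear groups, \emph{J. Math. Soc. Japan} 28 (1976).

\bibitem{Shu} C. Shu, The character table of $\GL_n(\F_q)\rtimes\langle\sigma\rangle$, arXiv:2007.00120.

\bibitem{Sr} B. Srinivasan, Weil representations of finite classical groups, \emph{Invent. Math.} 51 (1979).

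\bibitem{TV} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} 210 (2007).

\bibitem{Vi} C. R. Vinroot, Semisimple symplectic characters of finite unitary groups, arXiv:0904.1820 (version of April 2009).

\bibitem{Wa} J.-L. Waldspurger, Le groupe $\GL_n$ tordu, sur un corps fini, \emph{Nagoya Math. J.} 182 (2006), 313--379.

\end{thebibliography}

\end{document}
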